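# A nearly exact condition for global synchronization of coupled time-delay circuits with a threshold nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A delay-dependent condition is derived for the global exponential synchronization of two unidirectionally coupled time-delay circuits whose nonlinearity has slopes of both signs. It covers anticipatory, complete and lag synchronization and their inverse forms. We obtain it by requiring a Krasovskii-Lyapunov functional to decrease only from one zero of the error to the next. For the circuit of Srinivasan *et al.*, the critical response gain is shown to lie between 0.376 and 0.3782, whereas the usual Krasovskii-Lyapunov condition stops at 0.286 and the circle criterion below 0.368. For a long feedback delay $\tau$, the gap between the sufficient and the necessary condition is $O(\tau^{-6})$, against at least order $\tau^{-4}$ for the circle criterion. No condition based on the slope bounds alone can improve the exponent 6. When the positive slope is absent, the best condition of this kind is determined exactly for every delay.

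## I. INTRODUCTION

A delayed feedback loop turns a first-order circuit into an infinite-dimensional system that can oscillate hyperchaotically. When one such circuit drives another, the response can follow the drive, lag behind it or anticipate it [1,2]. The difference between the feedback and coupling delays selects among these states [3], and an inhibitory coupling produces their inverses [4]. Srinivasan, Senthilkumar, Murali, Lakshmanan and Kurths [5] observed all six states in circuits with a threshold nonlinearity. Using the Krasovskii-Lyapunov approach of Refs. [3,6], they gave a common stability condition, which is local, only sufficient, and independent of the delays.

Better conditions follow from the theory of scalar delay equations, reviewed recently in Ref. [7]. The 3/2 theorem of Myshkis and Yorke [8] was extended to damped equations by Ivanov, Liz and Trofimchuk [9] and by Tang and Zou [10]. The condition of Ref. [9] is sharp when the delay may vary in time, but it assumes feedback of one sign. Coefficients of both signs were treated by Stavroulakis and Braverman [11] under a restriction on the speed of oscillation. The circle criterion [12], which also underlies recent constructions of quadratic functionals [13,14], allows both signs and uses the constancy of the delay. It is the strongest earlier condition we know for the circuit of Ref. [5].

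In this paper we go beyond these conditions by letting the functional increase between the zeros of the synchronization error. Working between zeros is the classical device of Refs. [8,9,11], where it is applied to maxima. Wirtinger's inequality, and functionals that need decrease only at selected instants, are familiar from sampled-data control [15]. Here the instants are chosen by the solution itself, and the two slopes enter separately through a solvable Riccati equation. The work is analytical, and the decimals quoted are values of elementary functions.

The paper is arranged as follows. Section II describes the coupled circuits and the known bounds, and Sec. III derives the stability condition. Section IV applies it at the experimental delay. Section V treats long delays, and Sec. VI gives the exact threshold for slopes of one sign. Section VII summarizes the results.

## II. THE COUPLED TIME-DELAY SYSTEM WITH THRESHOLD NONLINEARITY

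### A. Model and error equation

The nonlinearity is the odd function

$$f(x)=A\max\{-x^*,\min(x,x^*)\}-Bx, \tag{1}$$

and the drive and response obey

$$\begin{aligned}\dot x&=-ax+b_1f[x(t-\tau)],\\ \dot y&=-ay+b_2f[y(t-\tau)]+\sigma b_3f[x(t-\tau_2)].\end{aligned}\tag{2}$$

Here $a,b_2>0$, $b_1=b_2+b_3$ and $B\le A<2B$. The coupling is excitatory for $\sigma=1$ and inhibitory for $\sigma=-1$. Reference [5] uses $a=1$, $b_1=1.2$, $A=5.2$, $B=3.5$, $x^*=0.7$ and $\tau=2.8$.

Put $\Delta(t)=x(t+\tau-\tau_2)-\sigma y(t)$. The manifold $\Delta=0$ describes anticipatory, complete or lag synchronization as $\tau_2<\tau$, $\tau_2=\tau$ or $\tau_2>\tau$, and the inverse states when $\sigma=-1$. We take the drive to have been running since $t=-\tau_2$. Since $f$ is odd, Eq. (2) gives, without linearization,

$$\dot\Delta=-a\Delta+q(t)\Delta(t-\tau),\qquad -\beta\le q(t)\le\alpha, \tag{3}$$

where $q$ is a difference quotient of $b_2f$ and

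$$\beta=b_2B,\qquad \alpha=\kappa\beta,\qquad \kappa=(A-B)/B\in[0,1). \tag{4}$$

The bounds on $q$ contain neither $\tau_2$ nor $\sigma$. Every result below therefore applies to all six states.

For fixed $a$, $\tau$ and $\kappa$ we distinguish two thresholds.

1. The *synchronization threshold* $\beta_s$ is the largest number such that $\Delta\to0$ for all initial data of Eq. (2) whenever $b_2B<\beta_s$.
2. Equation (3) is *absolutely stable* if all its solutions tend to zero for every measurable $q$ in the given range. We write $\beta_*$ for the supremum of such $\beta$. This is the best bound obtainable from the slopes alone.

### B. Known bounds

Define $\Omega>0$ and $\beta_H$ by

$$\Omega\tau+\arctan(\Omega/a)=\pi,\qquad \beta_H=\sqrt{a^2+\Omega^2}. \tag{5}$$

For $\beta>\beta_H$ the equation $\lambda+a+\beta e^{-\lambda\tau}=0$ has a root with $\operatorname{Re}\lambda>0$ [16]. By Eq. (1), $\dot\Delta=-a\Delta-\beta\Delta(t-\tau)+R(t)$ with $|R|\le2b_2Ax^*$. The quantity

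$$\zeta(t)=\Delta(t)-\beta\int_{t-\tau}^te^{\lambda(t-\tau-u)}\Delta(u)\,du$$

satisfies $\dot\zeta=\lambda\zeta+R$. It is unbounded if $|\zeta(0)|>2b_2Ax^*/\operatorname{Re}\lambda$, whatever the drive does. Hence

$$\beta_*\le\beta_s\le\beta_H. \tag{6}$$

We shall compare our result with three sufficient conditions. The Krasovskii-Lyapunov condition is $\beta<a$. The condition of Ref. [9], stated for $\alpha=0$, is

$$\frac a\beta e^{-a\tau}>\ln\frac{\beta^2+a\beta}{\beta^2+a^2}. \tag{7}$$

The circle criterion requires the curve $M(w)=(a+iw)e^{iw\tau}=\rho e^{i\theta}$ to avoid the closed disc with diameter $[-\beta,\alpha]$, that is,

$$(\rho-\beta)(\rho+\alpha)+(\beta-\alpha)\rho(1+\cos\theta)>0\quad\text{for all real }w. \tag{8}$$

The discs are nested, so if (8) fails for one $\beta$ it fails for all larger $\beta$.

## III. STABILITY CONDITION FOR THE SYNCHRONIZATION MANIFOLD

Choose $\nu>0$, set $c=a-\nu$ and $b=\beta e^{\nu\tau}$, and suppose that $\kappa b<c<b$. The function $z=e^{\nu t}\Delta$ satisfies

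$$\dot z+cz=\tilde q\,z_\tau,\qquad -b\le\tilde q\le\kappa b, \tag{9}$$

where $z_\tau=z(t-\tau)$. Define

$$V(t)=\int_{t-\tau}^tz^2(u)\,du,\qquad N=N(L)=b^2e^{-2\nu L}. \tag{10}$$

A *semicycle* is an open interval on which $z\neq0$ and at whose ends $z=0$. We seek conditions under which $e^{-2\nu t}V$ does not increase across any semicycle. After a translation and a change of sign, the semicycle is $(0,L)$ and $z>0$ on it. The required inequality is then

$$NV(L)\le b^2V(0). \tag{11}$$

### A. Short semicycles

Let $L\le\tau$. Equation (9) and Wirtinger's inequality give

$$b^2\int_0^Lz_\tau^2\ge\int_0^L(\dot z+cz)^2=\int_0^L(\dot z^2+c^2z^2)\ge\Big(c^2+\frac{\pi^2}{L^2}\Big)\int_0^Lz^2.$$

Suppose that

$$N(L)<c^2+\pi^2/L^2\qquad(0<L\le\tau). \tag{12}$$

Since $N<b^2$, we obtain

$$b^2[V(L)-V(0)]=b^2\int_0^L(z^2-z_\tau^2)\le(b^2-N)\int_0^Lz^2\le(b^2-N)V(L),$$

which is (11).

### B. Long semicycles

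Let $L>\tau$. By (12), $N(L)<N(\tau)<c^2+\pi^2/\tau^2$. Put

$$D(N)=c+w\cot w\tau,\qquad w^2=N-c^2,$$

continued analytically to $N\le c^2$. As $z(0)=0$, integration by parts gives Picone's identity

$$\int_0^\tau[(\dot z+cz)^2-Nz^2]=D(N)z^2(\tau)+\int_0^\tau(\dot z-wz\cot wt)^2.$$

Thus $D(N)$ is the minimum of the left side under $z(0)=0$, $z(\tau)=1$. In particular, $D$ is concave and strictly decreasing. Together with Eq. (9), the identity yields

$$b^2V(0)\ge NV(\tau)+D(N)z^2(\tau). \tag{13}$$

On $(\tau,L)$ both $z$ and $z_\tau$ are positive, so the two slopes can be used separately. Let $U(s)$ solve

$$U'=1-2cU+b^2\chi^2U^2,\qquad U(0^+)=-\infty, \tag{14}$$

where $\chi=1$ for $U\le0$ and $\chi=\kappa$ for $U>0$. With $\omega=\sqrt{b^2-c^2}$, $\gamma=\sqrt{c^2-\kappa^2b^2}$ and $d=\omega^{-1}\arctan(\omega/c)$, the solution is

$$U(s)=\begin{cases}(c-\omega\cot\omega s)/b^2,&0<s\le d,\\[2pt] [c+\gamma\coth\gamma(s-d)]^{-1},&s>d.\end{cases} \tag{15}$$

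The bounds in Eq. (9) imply $U\tilde q\le b\chi|U|$. Hence, for almost all $t\in(\tau,L)$,

$$\frac d{dt}\big[U(L-t)z^2+V\big]=-b^2\chi^2U^2z^2+2U\tilde qzz_\tau-z_\tau^2\le-(b\chi|U|z-z_\tau)^2.$$

As $t\to L$ we have $U(L-t)z^2\to0$, because $U(s)=O(1/s)$ and $z$ is Lipschitz. Integration gives

$$V(L)\le V(\tau)+U(L-\tau)z^2(\tau). \tag{16}$$

Inequalities (13) and (16) imply (11), provided that

$$N(L)\,U(L-\tau)<D(N(L))\qquad(L>\tau). \tag{17}$$

### C. Exponential convergence

Conditions (12) and (17) persist if $\nu$ is replaced by a slightly smaller $\nu'>0$ in Eq. (10), with $b$ and $c$ fixed. On compact ranges of $L$ this follows by continuity. At the ends of the ranges it follows from three limits, all uniform for $\nu'\in[\nu/2,\nu]$:

- $\pi^2/L^2\to\infty$ as $L\to0$;
- $NU\to-\infty$ as $L\to\tau^+$;
- $NU\to0$ and $D(N)\to D(0)>0$ as $L\to\infty$.

Therefore $W=e^{-2\nu't}V$ does not increase across any semicycle. At a zero of $z$ we have $\dot W=-e^{-2\nu't}(2\nu'V+z_\tau^2)\le0$. Integrating $\dot W$ over the zero set and over the countably many semicycles, we find $W(t'')\le W(t')$ for any two zeros $0\le t'<t''$.

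Now let $t_0\geq0$ be the last zero not later than $t$. If $t\le t_0+\tau$, Eq. (9) gives $|z(t)|\le b\sqrt{\tau V(t_0)}$. From $t_0+\tau$ until the next zero, $d|z|/dt\le-c|z|+\kappa b|z_\tau|$ with $\kappa b<c$, so this bound persists. Before the first zero, the same argument gives $|z|\le(1+b\tau)\max_{[-\tau,0]}|z|$. Hence $z=O(e^{\nu't})$, uniformly in $q$, and we have proved the following.

**Stability condition.** *Suppose that for some $\nu>0$ one has $\kappa b<c<b$, and that (12) and (17) hold. Then there are $C,\delta>0$ such that every solution of Eq. (3), for every measurable $q$, satisfies*

$$|\Delta(t)|\le Ce^{-\delta t}\max_{[-\tau,0]}|\Delta|,\qquad t\ge0. \tag{18}$$

*In particular, all six synchronized states of Eq. (2) are globally exponentially stable.*

In applications we write (12) as $2\ln\beta<F(L)$, where

$$F(L)=\ln(c^2+\pi^2/L^2)+2\nu(L-\tau). \tag{19}$$

The function $F$ is convex, since a sum of log-convex functions is log-convex. So (12) holds whenever $F'(\tau)\le0$ and $2\ln\beta<F(\tau)$.

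## IV. DIRECT AND INVERSE SYNCHRONIZATION AT THE EXPERIMENTAL DELAY

### A. Verification of the condition

Take the parameters of Ref. [5], with $b_2=0.376$ and $\nu=0.115$. Then

$$\beta=1.316,\quad c=0.885,\quad b=1.8159,\quad\kappa b=0.8820,\quad\omega=1.5857,\quad d=0.6696.$$

Thus $\kappa b<c<b$. Condition (12) holds because $F'(\tau)=-0.21$ and $e^{F(\tau)}=2.042>\beta^2=1.732$.

For (17), put $s=L-\tau$, so that $N=\beta^2e^{-0.23s}$. Since $\gamma\coth\gamma h\ge1/h$, we have $U\le\bar U$, where $\bar U=U$ for $s\le d$ and

$$\bar U=\frac{s-d}{1+c(s-d)}\qquad(s>d).$$

It suffices to show that $p(s)=N\bar U$ lies below $Q(s)=D(N)$.

The function $Q$ is increasing and concave, because $D$ is decreasing and concave while $N$ is decreasing and convex. The function $\bar U$ is $C^2$, with $\bar U'>0$ and $\bar U''<0$. Wherever $p'\ge0$ we have $2\nu\bar U\le\bar U'$, and hence

$$p''=N(\bar U''-4\nu\bar U'+4\nu^2\bar U)\le N(\bar U''-2\nu\bar U')<0.$$

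So $p$ is concave up to its unique maximum and decreases afterwards. It therefore lies below each of its tangents of positive slope. On any interval it is enough to compare one such tangent with $Q$ at the two ends, as is done in Table I.

**TABLE I.** Tangents to $p$ at $s_0$, compared with $Q$. The smallest margin exceeds 0.01.

| Interval of $s$ | $s_0$ | $p(s_0)$ | $p'(s_0)$ | Tangent at the ends | $Q$ at the ends |
|---|---|---|---|---|---|
| [0, 0.5] | 0.40 | −0.609 | 3.570 | −2.036, −0.252 | −1.329, −0.151 |
| [0.5, 0.8] | 0.70 | 0.044 | 1.388 | −0.234, 0.182 | −0.151, 0.202 |
| [0.8, 1.1] | 0.95 | 0.313 | 0.822 | 0.189, 0.436 | 0.202, 0.449 |
| [1.1, 1.6] | 1.20 | 0.474 | 0.500 | 0.424, 0.674 | 0.449, 0.731 |

The maximum of $p$ occurs where $h(1+ch)=1/0.23$ with $h=s-d$, and it equals $0.682$. This is less than $Q(1.6)$, which settles $s\ge1.6$.

Thus (18) holds for $b_2=0.376$. It also holds for every smaller $b_2$, since the range of $q$ then shrinks. Equation (5) gives $0.8669<\Omega<0.867$, so that $\beta_H/B=0.3781\ldots$. We conclude that

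$$\boxed{0.376\le\beta_s/B<0.3782.} \tag{20}$$

### B. Comparison with earlier conditions

The Krasovskii-Lyapunov condition gives $b_2<1/3.5\approx0.286$. Condition (7), even if its sign restriction is ignored, fails at $b_2=0.323$. The circle criterion fails at $b_2=0.368$, where the left side of (8) at $w=0.72$ is $-0.1036+0.1005<0$. The undecided range of gains is thus reduced from more than 2.6% of $\beta_H/B$ to less than 0.6%.

The value $b_2=0.58$ used in Ref. [5] lies above the threshold. The condition there was reduced to $a>b_2(A-B)$, but the larger slope is $B=3.5$ and not $A-B=1.7$. At $b_2=0.58$ the model has responses with unbounded error, by Sec. II B. Small errors also grow when the drive rests at its equilibrium $x=0.84>x^*$, where $q\equiv-\beta$. This does not conflict with the synchronization observed along typical hyperchaotic trajectories. It shows that such synchronization cannot extend to all trajectories.

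## V. SYNCHRONIZATION FOR LONG FEEDBACK DELAY

We now scale time so that $a=1$, and fix $0<\kappa<1$. We prove that there are $C_1,C_2>0$ such that, for all large $\tau$,

$$\boxed{\beta_H-C_1\tau^{-6}\le\beta_*\le\beta_H-C_2\tau^{-6}.} \tag{21}$$

By (6), the circuit then has $\beta_s=\beta_H-O(\tau^{-6})$.

For comparison, $\Omega\sim\pi/\tau$ and $\beta_H-1\sim\pi^2/(2\tau^2)$, whereas (7) allows only $\beta-1=O(e^{-\tau})$. At $w=\Omega-\pi\tau^{-3}$ one has $\beta_H-\rho\sim\pi^2\tau^{-4}$ and $1+\cos\theta\sim\frac12\pi^2\tau^{-4}$. For $\beta=\beta_H-\frac12\pi^2\tau^{-4}$, the left side of (8) is then asymptotic to $-\kappa\pi^2\tau^{-4}$. So the circle criterion leaves a gap of at least $\frac12\pi^2\tau^{-4}$.

### A. Lower bound

Let $L_H=\pi/\Omega$, $\nu=\pi^2/L_H^3$ and $0\le\beta_H-\beta\le\tau^{-3}$. The constants implied in this subsection depend only on $\kappa$. Since $\nu L_H=\Omega^2$, we have

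$$L_H-\tau=1-\tfrac13\Omega^2+O(\tau^{-4}),\qquad\omega^2=3\Omega^2+O(\tau^{-3}),$$

and $\kappa b<c<b$ for large $\tau$. Expansion of Eq. (19) gives

$$F(L_H)=2\ln\beta_H+2\nu(L_H-\tau-\beta_H^{-2})+O(\nu^2)=2\ln\beta_H+\tfrac43\nu\Omega^2+O(\tau^{-6}),$$

$$F'(L_H)=2\nu\big[1-(c^2+\Omega^2)^{-1}\big]=O(\tau^{-5}).$$

Also $F''(\tau+\ell)\sim6\pi^2\tau^{-4}$ for bounded $\ell\ge0$. By Taylor's formula, $F'(\tau)<0$ and

$$F(\tau+\ell)\ge2\ln\beta_H+\tfrac43\nu\Omega^2+\tau^{-4}(\ell-1)^2-O(\tau^{-6}). \tag{22}$$

Taking $\ell=0$ proves (12).

To prove (17), let $s=L-\tau$ and let $P<c$ be any upper bound for $NU(s)$. There is a unique $\ell\in(0,\tau)$ with

$$w\cot w\ell=c-P,\qquad w=\pi/(\tau+\ell).$$

It satisfies $\ell\le1/(c-P)$ and $D(c^2+w^2)=P$. As $D$ is strictly decreasing, (17) follows from $N<c^2+w^2$, that is, from

$$2\ln\beta<F(\tau+\ell)+2\nu(s-\ell). \tag{23}$$

First take $P=b^2/(c+\gamma)$, which tends to $(1+\sqrt{1-\kappa^2})^{-1}<1$. Then $\ell\le S$ for a constant $S$ independent of $\tau$. For $s\ge S$, inequality (22) shows that the right side of (23) is at least $2\ln\beta_H-O(\tau^{-6})$.

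For $0<s\le S$, comparison of Eq. (14) with the equation having $\chi\equiv1$ allows us to take $P=e^{-2\nu L}(c-\omega\cot\omega s)$. Here $e^{-2\nu L}=1-2\Omega^2+O(\tau^{-3})$, so

$$s(c-P)=1-\Omega^2(2-2s+s^2)+O(\tau^{-3}).$$

In particular $\ell$ is bounded, and

$$\ell(c-P)=w\ell\cot w\ell=1-\tfrac13\Omega^2\ell^2+O(\tau^{-3}).$$

Dividing these relations gives first $\ell=s[1+O(\tau^{-2})]$, and then

$$\ell-s=\tfrac23\Omega^2\big[1+(s-1)^3\big]+O(\tau^{-3}). \tag{24}$$

By (22) and (24), the right side of (23) is at least

$$2\ln\beta_H+(s-1)^2\big[\tau^{-4}-\tfrac43\nu\Omega^2(s-1)\big]-O(\tau^{-6}).$$

The bracket is positive for large $\tau$, since $\nu\Omega^2=O(\tau^{-5})$. Hence (23) holds for all $s>0$ when $\beta=\beta_H-C_1\tau^{-6}$ with $C_1$ large enough. This proves the first inequality in (21).

### B. Upper bound

We construct a coefficient for which Eq. (3) has a nonzero periodic solution. Let $h=1/\tau$, and let $k\in(0,1)$ be a small constant. Take $q=-\beta+k\mathbf 1_I$, where $I=(0,h)+T\mathbb Z$ and $T=\pi/w$. For $Y(t)=\Delta(t-\tau)$, Eq. (3) reads

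$$\dot Y(t+\tau)+Y(t+\tau)+\beta Y(t)=k\mathbf 1_I(t)Y(t). \tag{25}$$

We seek $Y=\sin wt+\eta$, where $\eta$ contains only the harmonics $e^{inwt}$ with $n$ odd and $|n|\ge3$. The left side of (25) multiplies the $n$th harmonic by $H_n=\beta+M(nw)$.

We use $\xi=H_1$, in the complex disc $|\xi|\le\tau^{-3}$, to parametrize $(w,\beta)$. One has $M(\Omega)=-\beta_H$, and $d\operatorname{Im}M/dw\sim-\tau$ for $|w-\Omega|\le2\tau^{-4}$. Hence $w$ and $\beta$ are continuous functions of $\xi$, with

$$w-\Omega=-[1+o(1)]\tau^{-1}\operatorname{Im}\xi,\qquad\beta=\operatorname{Re}\xi-\operatorname{Re}M(w)=\beta_H+O(\tau^{-3}). \tag{26}$$

In particular $0<\beta^2-1\le2w^2$. For $|n|\ge3$ it follows that

$$|H_n|\ge\sqrt{1+n^2w^2}-\beta\ge\tfrac14\min(n^2w^2,|n|w).$$

Define an operator $\mathcal G$ on $L^2(0,h)$ as follows. Extend a function by zero to $(0,T)$ and then antiperiodically. Delete its harmonics $n=\pm1$, divide the others by $H_n$, and restrict the result to $(0,h)$.

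The harmonics with $|n|w\le\tau$ contribute at most $(h/T)\sum|H_n|^{-1}=O(1)$ to the norm of $\mathcal G$, because the sum is $O(\tau^2+\tau\ln\tau)$. By Parseval's identity, the others contribute $O(1/\tau)$. The same tail estimate shows that $\mathcal G$ depends continuously on $\xi$.

For small $k$, independent of $\tau$, the equation $\eta=k\mathcal G(\sin wt+\eta)$ therefore has a unique solution. It is continuous in $\xi$, and $\|\eta\|=O(k)\|\sin wt\|$ in $L^2(0,h)$. Its Fourier series defines an absolutely continuous function on the whole line, since $|H_n|$ grows linearly in $n$. This solves (25) in all harmonics but the first, which requires

$$\xi=\frac{2k}T\int_0^hY(t)(\sin wt+i\cos wt)\,dt.$$

The right side is continuous in $\xi$ and is $O(\tau^{-4})$. Brouwer's theorem gives a solution in the disc, and evaluation of the integral gives

$$\operatorname{Re}\xi=\tfrac23k\pi^2\tau^{-6}[1+O(k)+o(1)],\qquad\operatorname{Im}\xi=k\pi\tau^{-4}[1+O(k)+o(1)].$$

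By (26),

$$\beta\le\operatorname{Re}\xi+\sqrt{1+w^2}=\beta_H-k\pi^2\tau^{-6}\big[\tfrac13+O(k)+o(1)\big].$$

The coefficient takes its values in $[-\beta,0]$, and the solution does not decay. Fixing $k$ small enough completes the proof of (21).

## VI. EXACT THRESHOLD FOR SLOPES OF ONE SIGN

Finally let $\alpha=0$, with $a,\tau>0$ arbitrary. This case arises for $A=B$. It also arises when a response with any nonincreasing Lipschitz feedback $g$ is coupled to the drive through $b_1f-g$. It is the constant-delay form of the problem solved for variable delay in Ref. [9].

For $T>\tau$ and an integrable $\phi\ge0$ on $[0,T]$, extended by zero, define

$$(\mathcal T\phi)(t)=\min\Big\{\int_0^te^{a(u-t)}\phi(u-\tau+T)\,du,\ \int_t^Te^{a(u-t)}\phi(u-\tau)\,du\Big\}. \tag{27}$$

Let $r(T)$ be the supremum of the numbers $r$ for which $\mathcal T\phi\ge r\phi$ with some nonzero $\phi\ge0$. We show that

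$$\boxed{1/\beta_*=\sup_{T>\tau}r(T),} \tag{28}$$

and that periodic square waves $q$ suffice to determine the threshold. Periodic worst cases are known for ordinary differential systems of low order [17]. Equation (3) is infinite dimensional, and we use a different argument.

### A. Square-wave solutions

Suppose $\mathcal T\phi_0\ge r_0\phi_0$ with $r_0>0$. The operator $\mathcal T$ is order preserving, positively homogeneous, continuous and compact in $L^1$, so a standard Krein-Rutman argument applies.

For $\varepsilon>0$, Schauder's theorem gives $\phi_\varepsilon\ge0$ of unit integral with $\mathcal T\phi_\varepsilon+\varepsilon\phi_0=r_\varepsilon\phi_\varepsilon$. Let $\mu>0$ be the largest number with $\phi_\varepsilon\ge\mu\phi_0$. Then $r_\varepsilon\mu\ge r_0\mu+\varepsilon$. By compactness, a limit as $\varepsilon\to0$ solves $\mathcal T\phi=r\phi$ with $r\ge r_0$.

This $\phi$ vanishes at $0$ and $T$. After multiplication by $e^{at}$, the first integral in (27) is nondecreasing and is constant for $t\ge\tau$. The second is nonincreasing and is constant for $t\le\tau$. The minimum thus passes from the first to the second at one time $t_c$.

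Differentiation shows that the antiperiodic extension of $\phi$ solves Eq. (3), with $q=0$ between $t_c$ and $\tau$ and $q=-1/r$ on the rest of each period. Hence $\beta_*\le1/r(T)$.

### B. Reduction of an arbitrary coefficient

Suppose that Eq. (3) is not absolutely stable, and fix $\delta\in(0,a)$. The function $Z=e^{at}\Delta$ obeys $\dot Z=qe^{a\tau}Z(t-\tau)$, whose fundamental solution equals 1 on its first delay interval. By variation of constants, the solutions with history $Z\equiv1$ cannot be $O(e^{(a-\delta)t})$ uniformly in $q$.

For such a solution, let $t_1$ be the first zero and $t_{i+1}$ the first zero after $t_i+\tau$. Since $q\le0$, the sign of $Z$ alternates between the intervals $[t_i,t_{i+1}]$. On each of them $|Z|$ is largest at $t_i+\tau$. These maxima satisfy $m_i\le\beta\tau e^{a\tau}m_{i-1}$ with $m_0=1$. If one of them is zero, the solution vanishes thereafter.

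We can therefore choose $q$ and $n$ with $m_n\ge e^{(a-\delta)nT}$, where $nT=t_n+2\tau$. Set $q=0$ on $(t_n+\tau,t_n+2\tau)$, which makes the history constant again, and repeat $q$ with period $nT$. The lengths $L_i=t_{i+1}-t_i>\tau$ then have period $n$ and mean $T$. Moreover,

$$G:=m_n^{1/n}e^{-aT}\ge e^{-\delta T},\qquad T\le\frac{\ln(\beta\tau e^{a\tau})}{a-\delta}.$$

The profiles $\phi_i(t)=G^{-i}|\Delta(t_i+t)|$ on $[0,L_i]$, extended by zero, also have period $n$ in $i$. Integrate Eq. (3) forward from $t_i$ and backward from $t_{i+1}$, and drop the nonpositive contributions. For $0\le t\le L_i$ this gives

$$\phi_i(t)\le\frac\beta G\int_0^te^{a(u-t)}\phi_{i-1}(u-\tau+L_{i-1})\,du,\qquad\phi_i(t)\le\beta\int_t^{L_i}e^{a(u-t)}\phi_i(u-\tau)\,du. \tag{29}$$

We merge the profiles into one nonzero continuous function supported in $[0,T]$,

$$\phi(t)=\max\Big\{\prod_{i=1}^n\phi_i(v_i)^{1/n}:\ \sum_iv_i=nt\Big\}.$$

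The Prékopa-Leindler inequality [18] states that nonnegative integrable functions with $g(\frac1n\sum u_i)\ge\prod g_i(u_i)^{1/n}$ for all $u_i$ satisfy $\int g\ge\prod(\int g_i)^{1/n}$.

Fix $t$ with $\phi(t)>0$, and choose maximizing points $v_i$. Take for $g_i$ the integrand of either inequality in (29) at $t=v_i$, including the indicator of its interval. Take for $g$ the corresponding integrand of (27). The hypothesis holds because the endpoints, exponents and arguments are all affine in $u_i$, $v_i$ and the lengths.

Multiplying the inequalities (29) over $i$ and taking $n$th roots, we obtain $\phi\le\beta e^{\delta T}\mathcal T\phi$. Hence $\beta r(T)\ge e^{-\delta T}$. Since $T$ stays bounded as $\delta\to0$, we get $\beta\sup_Tr(T)\ge1$. Together with Sec. VI A, this proves (28).

## VII. SUMMARY AND CONCLUSION

We have derived one explicit condition for the global exponential stability of anticipatory, complete and lag synchronization, with either excitatory or inhibitory coupling. It depends on the feedback delay but not on the coupling delay. For the circuit of Ref. [5] it locates the threshold of global synchronization to within 0.6%. For long delays it leaves a gap $O(\tau^{-6})$, the best order attainable from slope bounds. For slopes of one sign, Eq. (28) gives the threshold of absolute stability exactly.

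For slopes of both signs we have bracketed the threshold but not found it exactly, and we do not claim that the new condition improves on the older ones at short delays. Above the threshold, synchronization can hold only for part of the initial data. A proof of its occurrence along typical trajectories, reported in Ref. [5] up to $b_2\approx0.7$, would need information about the drive beyond its slopes.
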